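# The Homotopy Theory of Permutative Mackey Functors over an Arbitrary Base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Yau showed that diagrams enriched in permutative categories, in pointed multicategories, and in $\mathcal M\underline 1$-modules share one homotopy theory. They asked whether $K$-theory identifies it with that of spectral diagrams. We compute this homotopy theory for every small base $C$. It is governed by a map from $C$ to a *projectivization* $\overline C$, whose fiber on $K$-theory has two homotopy groups, a class group and a unit group. In degrees $0$ and $1$, permutative diagrams are modules over $KC$. In higher degrees they are modules over $K\overline C$, and we describe the gluing. $K$-theory is an equivalence onto connective modules exactly when both groups vanish for every hom category.

## Introduction

Write $\mathsf{Perm}$ for the multicategory of small permutative categories, denoted $\mathsf{PermCat}^{\mathsf{su}}$ in [JY], and write $K$ for Elmendorf–Mandell $K$-theory [EM]. A *base* is a small $\mathsf{Perm}$-category $C$. Let $\mathrm{Diag}(C)$ be the category of enriched functors $C\to\mathsf{Perm}$. Let $\mathcal D(C)$ be its $\infty$-categorical localization at the objectwise stable equivalences. Change of enrichment gives a functor
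$$K\colon \mathcal D(C)\longrightarrow \mathrm{Mod}(KC)$$
to the $\infty$-category of *connective* spectral diagrams. We determine $\mathcal D(C)$ and this functor, with no hypothesis on $C$.

**Theorem A.** *There is a non-symmetric multifunctor $P\mapsto\overline P$ on $\mathsf{Perm}$, with a multinatural transformation $q\colon P\to\overline P$, such that the following hold.*

1. *The fiber $I(P)$ of $KP\to K\overline P$ has homotopy groups only in degrees $0$ and $1$.*
2. *For every base $C$, the functor $K$ lifts to an equivalence $\mathcal D(C)\simeq\mathcal E(C)$. Here $\mathcal E(C)$ is the $\infty$-category of triples*
$$N\in\mathrm{Mod}(KC),\qquad N'\in\mathrm{Mod}(K\overline C),\qquad p\colon N\to q^*N'$$
*for which the induced map $\operatorname{fib}(N\to q^*q_!N)\to\operatorname{fib}(p)$ is the truncation $\tau_{\le1}$.*

The functors $q_!\dashv q^*$ are extension and restriction of scalars, and $\mathcal E(C)$ lies over $\mathrm{Mod}(KC)$ through $N$. The two extremes of $\mathcal E(C)$ are simple.

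**Corollary B.** *Let $C$ be any base.*

1. *The diagrams whose $K$-theory lies in degrees $0$ and $1$ form the $\infty$-category of all $KC$-modules in those degrees.*
2. *The diagrams whose $K$-theory lies in degrees $\ge2$ form the $\infty$-category of all $K\overline C$-modules in those degrees.*

An *annihilation* is a morphism into the monoidal unit $0$. We name the summands of a domain by variables, so $e(x)e'(x')$ stands for $e\oplus e'$. For parallel morphisms, $g\approx g'$ means that $g\oplus f=g'\oplus f$ for some morphism $f$.

**Theorem C.** *The functor $K\colon\mathcal D(C)\to\mathrm{Mod}(KC)$ is an equivalence if and only if the annihilations in every hom category of $C$ satisfy the following conditions.*

- **(a)** *If $e(x)e'(x')\approx e'(x)e(x')$, then $e\approx e'$.*
- **(b)** *If $\psi(x,y)\psi(x',y')\approx\psi(x,y')\psi(x',y)$, then there are annihilations $e,\alpha,\beta$ with $\psi(x,y)e(z)e(z')\approx\alpha(x,z)\beta(y,z')$.*

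The statements for Mackey functors are obtained by using $C^{\mathrm{op}}$, since $K(C^{\mathrm{op}})=(KC)^{\mathrm{op}}$.

### Connection with Earlier Work

Thomason [T3] and Mandell [Ma] proved that permutative categories model connective spectra. Bohmann and Osorno [BO] constructed spectral Mackey functors from permutative ones. The main results of Johnson and Yau [JY, Chapters 11–12] identify $\mathcal D(C)$ with the corresponding homotopy theories in pointed multicategories and in $\mathcal M\underline1$-modules, so Theorem A computes all three. Theorem C answers the third question of [JY, Appendix D] for the functor induced by $K$. We do not treat the three intermediate functors that are also named there.

For the Burnside base of a finite group $G$, Calle, Chan, and Péroux [CCP] realize every connective genuine $G$-spectrum, and they obtain an equivalence of homotopy categories for symmetric monoidal Mackey functors. Lenz [Le] proves an equivariant Thomason theorem for categories with group action. Theorem C shows that a theorem of this kind fails for general bases.

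### Background

We use the strictification of [JY] and the localization theory of Cisinski [Ci]. The cells in Section 3 adapt Thomason's use of double subdivision [T2]. The zigzag paths in Section 4 go back to Evrard [Ev]. The equation in (b) is modelled on the description of line objects by trivial self-symmetry; see [Br, §4.8].

### Summary

| Topic | Location |
|---|---|
| diagrams as modules | Section 1 |
| projectivization and its fiber | Theorem 2.10 |
| bases with prime factorizations | Theorem 3.4 |
| relative truncation | Proposition 4.3 |
| proofs of the main results | Section 5 |
| examples | Section 6 |

## 1. Diagrams as Modules

In this section we fix conventions and replace diagrams by a cocomplete category of modules.

Lax, strong, and strict functors are always symmetric monoidal, and *unital* means strictly unital. The unital lax functors $P\to N$ form a permutative category $[P,N]$. The spectrum $KP$ is naturally the group completion of the $E_\infty$-monoid $BP$ [EM].

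Fibers and truncations of spectral diagrams are formed objectwise in all spectra. A functor of bases that is the identity on objects and a stable equivalence on hom categories induces an equivalence on $\mathrm{Mod}(K-)$ [SS, Theorem A.1.1]. We enlarge the universe when necessary.

We use the following facts about $P^s=\mathrm F_\bullet\mathrm{End}_\bullet P$ from [JY, §§3.4, 4.3, 4.6, 5.1–5.3].

- The assignment $P\mapsto P^s$ is a non-symmetric multifunctor. Its values on multilinear functors are strong, and strict in the last variable.
- There is a multinatural transformation $\rho\colon P\to P^s$. It induces a bijection between strict functors $P^s\to N$ and unital lax functors $P\to N$.
- The strict functor $\varepsilon\colon P^s\to P$ with $\varepsilon\rho=1$ is left adjoint to $\rho$.

A $C$-diagram is a family $M(i)$ with associative and unital bilinear actions $C(i,j)\times M(i)\to M(j)$ [JY, §10.1].

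**Definition 1.1.** A *$C$-module* is a $C$-diagram whose actions are strict in the second variable. Modules and their strict morphisms form a category $\mathcal M(C)$.

Every diagram $M$ has a natural stable equivalence $\rho\colon M\to M^s$ to a module. If $M$ is a module, then $\varepsilon\colon M^s\to M$ is a module morphism, by the universal property of $\rho$. Hence $\mathcal M(C)$ also has localization $\mathcal D(C)$.

A module structure consists of strict functors $M(i)\to[C(i,j),M(j)]$, subject to equations between strict functors out of $M(i)$. So $\mathcal M(C)$ is cocomplete, with colimits formed objectwise among permutative categories and strict functors.

**Definition 1.2.** For a small category $Z$, let $P\wedge Z$ be the permutative category, given by generators and relations, for which strict functors $P\wedge Z\to N$ correspond to functors $Z\to[P,N]$.

Composition in $C$ makes $C(i,-)\wedge Z$ a module. Module morphisms from it to $M$ correspond to functors $Z\to M(i)$.

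## 2. Projectivization

In this section we construct $\overline P$ and compute $I(P)$. Annihilations commute with all morphisms under $\oplus$, because the symmetry at $0$ is an identity. The variable notation suppresses the remaining symmetries. A *scalar* is an endomorphism of $0$.

### Factorial Categories

**Definition 2.1.** Let $P$ be a permutative category.

- $P$ is *cancellative* if $g\approx g'$ implies $g=g'$.
- $P$ is *normal* if, for each annihilation $e$, the equation $g(w,x)e(x')=g(w,x')e(x)$ implies $g(w,x)=h(w)e(x)$ for some $h$.
- A *line* is an annihilation $\psi(x,y)$ with $\psi(x,y)\psi(x',y')=\psi(x,y')\psi(x',y)$. It *splits* if $\psi(x,y)=\alpha(x)\beta(y)$ for annihilations $\alpha,\beta$.
- $P$ is *factorial* if it is cancellative and normal, its only scalar is $1_0$, and all its lines split.

**Explanation 2.2.** Consider nonzero vector spaces and surjections under tensor product. Annihilations are nonzero linear forms, and lines are bilinear forms of rank one. Dividing by the scalars gives a factorial category, which explains the name projectivization.

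In any normal cancellative category, the scalars form an abelian group acting freely on each hom set. Inverses come from normality with $g=1_0$. Moreover, for annihilations $e,e'$,
$$e(x)f(w)=e'(x)f'(w)\quad\Longrightarrow\quad e'=ue\ \text{ and }\ f=uf'\ \text{ for a scalar }u.\tag{1}$$
To see this, multiply by $e'(x')$ and cancel $f$. Then $e(x)e'(x')$ is symmetric, so normality applies.

**Definition 2.3.** A *factorization* of $\varphi\colon a_1\oplus\dots\oplus a_n\to b$ is an expression $\varphi=\varphi_0e_1\cdots e_k$ over a partition of the variables. Each $e_\ell$ must be an annihilation with at least one variable. We say that $P$ *has prime factorizations* if its only scalar is $1_0$ and each such $\varphi$ has a factorization from which all others arise by multiplying factors together. The annihilations in that factorization are called *prime*.

**Proposition 2.4.** *Factorial categories have prime factorizations.*

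*Proof.* We first refine two factorizations. Suppose
$$\varphi=\chi(x_1,x_2)f(x_3,x_4)=\chi'(x_1,x_3)f'(x_2,x_4)$$
with $\chi,\chi'$ annihilations. Let $\Sigma_4^3$ permute the copies of $x_1,x_2,x_3$ in $\varphi^{\oplus4}$. The stabilizer contains all $(\pi,\pi,1)$ and $(\pi,1,\pi)$. Taking commutators, it contains $A_4\times1\times1$.

After cancelling $f^{\oplus4}$, we find that $\chi^{\oplus4}$ is fixed by $(12)(34)$ acting on the copies of $x_1$. This says $e\oplus e=e'\oplus e'$, where $e,e'$ are the two sides of the line equation for $\chi$. By (1), $\chi$ is a line. The same holds for $\chi'$.

Write $\chi=\alpha(x_1)\beta(x_2)$ and $\chi'=\alpha'(x_1)\gamma(x_3)$. By (1), $\beta f=\gamma f'$. Thus $f(x_3,x_4)\gamma(x_3')$ is symmetric in $x_3,x_3'$, and normality gives $f=\gamma(x_3)\delta(x_4)$.

Now take a factorization $\varphi_0e_1\cdots e_k$ that cannot be refined, and let $J$ be the set of variables of any annihilation factor of $\varphi$. Comparing with $e_\ell$ shows that $J$ contains all or none of the variables of $e_\ell$. Comparing with $e_1\cdots e_k$ shows that $J$ contains no variable of $\varphi_0$. By (1), every factorization is therefore obtained from this one by multiplication. ∎

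### Cancellation and Fractions

The relation $\approx$ is a monoidal congruence, and $P^c=P/{\approx}$ is cancellative.

**Lemma 2.5.** *The functor $P\to P^c$ is a stable equivalence.*

*Proof.* By subdivision, each class in $H_*(BP^c,BP)$ comes from a functor $g\colon Y\to P^c$ on a finite poset, together with a lift to $P$ on a subposet. Extend the lift to all arrows of $Y$, preserving identities, and call the result $\tilde g$. Finitely many functoriality equations hold up to $\approx$. One morphism $f\colon a\to b$ witnesses them all.

Choose a strictly monotone map $Y\to[r]$. Compose it with the functor $k\mapsto b^{\oplus k}\oplus a^{\oplus(r-k)}$ determined by $f$, obtaining $w\colon Y\to P$. Each nonidentity arrow of $Y$ is sent to a morphism with a summand $f$. Hence $\tilde g\oplus w$ is a functor.

The functor $w$ receives a natural transformation from the constant functor at $a^{\oplus r}$. So translation by $a^{\oplus r}$ kills the relative class. Thus $H_*(BP)\to H_*(BP^c)$ becomes an isomorphism after inverting $\pi_0$, and the group completion theorem [MS] applies. ∎

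**Definition 2.6.** Let $P$ be cancellative. Let $S$ be a set of lines that contains every annihilation $e(y)$, viewed as a line whose first variable has type $0$. For $\psi(x,y)\in S$, introduce symbols $\alpha_\psi,\beta_\psi$ with the types of $x,y$. A morphism $\varphi(w,y)$ is *divisible by $\beta_\psi$ in $y$* if
$$\varphi(w,y)\psi(x,y')=\varphi(w,y')\psi(x,y).$$
Divisibility by $\alpha_\psi$ is defined symmetrically.

A *fraction* $\varphi/\sigma\colon a\to b$ consists of a commutative monomial $\sigma$ in the symbols and a morphism $\varphi(w,s)$ into $b$. Here $w$ has type $a$, and $s$ has one variable for each factor of $\sigma$. In each such variable, $\varphi$ must be divisible by the corresponding factor. We impose the relations
$$\varphi/\sigma=\varphi\psi/\sigma\alpha_\psi\beta_\psi .$$
To compose or add fractions, compose or add the numerators and multiply the denominators. This gives a permutative category $P[S]$ with the objects of $P$.

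No order is needed on variables $y,y'$ that belong to the same symbol. Indeed, $\varphi(w,y,y')\psi(x,y'')$ is fixed by $(y\,y'')$ and $(y'\,y'')$, hence by $(y\,y')$, and $\psi$ cancels.

Morphisms are graded by the free abelian group $\Gamma$ on $S$, with $\deg\alpha_\psi=[\psi]=-\deg\beta_\psi$ and $\deg(\varphi/\sigma)=-\deg\sigma$. The fractions of one degree form a directed union. Consequently $P\to P[S]$ is faithful and $P[S]$ is cancellative.

We regard the symbols as the annihilations $\alpha_\psi=\psi/\beta_\psi$ and $\beta_\psi=\psi/\alpha_\psi$. Divisibility then gives
$$\psi(x,y)=\alpha_\psi(x)\beta_\psi(y),\qquad(\varphi/\sigma)(w)\,\sigma(s)=\varphi(w,s).\tag{2}$$

**Lemma 2.7.** *The category $P[S]$ is normal. Its quotient $P\langle S\rangle$ by its group $U$ of scalars is normal and cancellative. If $S$ consists of all lines of $P$, then every line of $P[S]$ splits.*

*Proof.* Suppose $g(w,x)e(x')$ is symmetric in $P[S]$. Choose a denominator $\sigma$ of $e$, so that $\varphi=e\sigma$ belongs to $S$. The scalar $\alpha_\varphi$ has inverse $1_0/\alpha_\varphi$. Choose a denominator $\tau$ of $g\sigma$. Then $h=g\sigma\tau/\beta_\varphi\tau$ is a fraction, and (2) gives $g=\alpha_\varphi^{-1}he$.

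Cancellation passes to the quotient. For normality, suppose $g(w,x)e(x')=u\,g(w,x')e(x)$ with $u\in U$. Among three variables, let $m_k$ apply $g$ to the $k$th and $e$ to the other two. Then $m_1=um_2$, $m_2=um_3$, and $m_1=um_3$. So $u=1$, and normality of $P[S]$ applies.

Finally, let $\psi(x,y)$ be a line of $P[S]$ with denominator $\sigma$. Then $\psi(x,y)\sigma(s)$ is a line of $P$ with first variable $(x,s)$, so it equals $\alpha(x,s)\beta(y)$. Hence $\psi(x,y)\beta(y')$ is symmetric, and $\psi$ splits by normality. ∎

**Lemma 2.8.** *The fiber of $KP\to KP\langle S\rangle$ has*
$$\pi_1=\ker(\deg\colon U\to\Gamma),\qquad \pi_0=\operatorname{coker}(\deg\colon U\to\Gamma),$$
*and no other homotopy groups.*

*Proof.* Let $Q$ be the permutative category of pairs $(a,\gamma)$ with $\gamma\in\Gamma$. Its morphisms $(a,\gamma)\to(b,\gamma')$ are the fractions of degree $\gamma'-\gamma$. We apply Quillen's Theorem A [Qu] to the functor $P\to Q$ given by $a\mapsto(a,0)$.

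The comma category over $(b,\gamma)$ consists of the fractions $g\colon a\to b$ of degree $\gamma$. It contains $1_b\tau$ for any monomial $\tau$ of degree $\gamma$. A diagram $(g_k)$ in it, indexed by a finite poset, has a common denominator $\sigma$. Obtain $\sigma^*$ from $\sigma$ by exchanging each $\alpha_\psi$ with $\beta_\psi$. The morphisms $\sigma\sigma^*$ and $g_k\sigma$ lie in $P$, and they define a natural zigzag
$$g_k\longleftarrow g_k\sigma\sigma^*\longrightarrow 1_b\sigma^*$$
to a constant diagram. So the comma category is weakly contractible, and $BP\simeq BQ$.

The objects $(0,\gamma)$ span a Picard groupoid $G\subset Q$ with the stated homotopy groups. Its nerve is a simplicial abelian group. It acts freely on the nerve of $Q$, with quotient the nerve of $P\langle S\rangle$. Hence $KG\to KQ\to KP\langle S\rangle$ is a cofiber sequence. ∎

### The Projectivization Multifunctor

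For any permutative category $P$, put
$$P_0=P^c,\qquad P_1=P_0\langle S_0\rangle,\qquad P^f=P_1\langle S_1\rangle,$$
where $S_0$ is the set of annihilations of $P_0$ and $S_1$ is the set of all lines of $P_1$.

**Proposition 2.9.**

1. *$P^f$ is factorial, and the fiber of $KP\to KP^f$ lies in degrees $0$ and $1$.*
2. *This fiber vanishes if and only if $P$ satisfies (a) and (b).*
3. *Every unital strong functor from $P$ to a factorial category extends uniquely to $P^f$.*

*Proof.* *Assertion 1.* Let $k\in\{0,1\}$. A scalar $u$ of degree zero in $P_k[S_k]$ satisfies $ue=e'$ for annihilations $e,e'$ of $P_k$, and then $e(x)e'(x')$ is symmetric. Conversely, such a pair determines $u$ by normality. So the scalars of degree zero are trivial exactly when $P_k$ satisfies (a).

The category $P_1$ is normal with trivial scalars, so it satisfies (a). A line of $P^f$ lifts to a morphism of $P_1[S_1]$ that satisfies the line equation up to a scalar of degree zero. That lift is therefore a line, and it splits by Lemma 2.7. Thus $P^f$ is factorial.

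The degree map for $P_0[S_0]$ is onto, because the $\alpha_e$ are scalars. By Lemmas 2.5 and 2.8, the fiber has just two homotopy groups. Its $\pi_1$ is the kernel of the degree map for $P_0[S_0]$, the *unit group*. Its $\pi_0$ is the cokernel of the degree map for $P_1[S_1]$, the *class group*.

*Assertion 2.* We have seen that the unit group vanishes exactly when (a) holds.

The class group vanishes exactly when all lines of $P_1$ split in $P_1$. If $\psi$ splits there, then (1) and (2) give a scalar of degree $[\psi]$. Conversely, such a scalar turns $\alpha_\psi\beta_\psi$ into a splitting by morphisms of degree zero. These lie in $P_1$ by normality.

Assume (a). Each morphism of $P_1$ now has a unique representative of degree zero. So $P_0\to P_1$ is faithful, and each morphism of $P_1$ lands in $P_0$ after multiplication by an annihilation of $P_0$. If all lines of $P_1$ split, clearing denominators gives (b).

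Conversely, assume (b) and let $\psi$ be a line of $P_1$. Apply (b) to a line $\psi(x,y)e_0(t)$ of $P_0$ to get
$$\psi(x,y)e_0(t)e(z)e(z')=\alpha(x,t,z)\beta(y,z').$$
Cancellation and normality in $P_1$ give $\beta(y,z')=\beta'(y)e(z')$. Applied again, they give $\psi=\alpha'(x)\beta'(y)$.

*Assertion 3.* Given $F\colon P\to N$, replace $N$ by the factorial category with the objects of $P$ and hom sets $N(Fa,Fb)$. We may thus assume that $F$ is strict and the identity on objects. It factors through $P^c$.

At each of the two fraction steps, $F\psi$ has a unique splitting by (1). By normality and cancellation, $F\varphi$ then has a unique quotient by the image of $\sigma$. Equation (2) forces these to be the values of an extension, and their uniqueness makes the extension compatible with composites and sums. It sends all scalars to $1_0$. ∎

**Theorem 2.10.** *The assignment $P\mapsto\overline P=(P^s)^f$ is a non-symmetric multifunctor on $\mathsf{Perm}$, and the composite $q\colon P\to P^s\to\overline P$ is multinatural. The fiber $I(P)$ lies in degrees $0$ and $1$. It vanishes exactly when $P$ satisfies (a) and (b).*

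*Proof.* Let $N$ be factorial. Then the permutative category of strong multilinear functors from given categories into $N$ is factorial. Indeed, quotients and splittings are formed componentwise. By (1), they are natural and compatible with the linearity constraints. The same argument applies to the arrow category of $N$.

Strong multilinear functors form a closed multicategory [JY, §8.5]. Applying Proposition 2.9(3) in one variable at a time, strong multilinear functors from $A_1,\dots,A_n$ into $N$ extend uniquely to $A_1^f,\dots,A_n^f$. Hence $(-)^f$ is a multifunctor on strong multilinear functors, and $P\to P^f$ is multinatural. Composing with $(-)^s$ proves the first statement.

Since $\rho$ is a stable equivalence, it remains to compare conditions (a) and (b) for $P$ and $P^s$. The strict functor $\varepsilon$ is surjective on objects. By adjunction it is bijective on morphisms into each $\rho b$, including $\rho0=0$. It is therefore bijective on the annihilations of each object, and it preserves and reflects $\approx$ among them. So the conditions agree. ∎

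## 3. Bases with Prime Factorizations

In this section we prove that $K$ is an equivalence when all hom categories have prime factorizations. The main step is to compute a cell attachment.

**Definition 3.1.** A *cell pair* $(Z,X)$ consists of the poset $Z$ of simplices of a finite simplicial complex, ordered by reverse inclusion, and the subposet $X$ given by a full subcomplex.

The subposet $X$ is upward closed. Every nonempty subset of $Z$ with an upper bound has a join. We call $z$ *near* if it lies below an element of $X$. By fullness, there is then a least such element $rz$.

**Lemma 3.2.** *Suppose $P$ has prime factorizations and $(Z,X)$ is a cell pair. Then $B$ sends every pushout of $P\wedge X\to P\wedge Z$ to a pushout of $E_\infty$-monoids.*

*Proof.* Let $h\colon X\to[P,N]$ be the attaching map, and let $\widehat N$ be the pushout.

*Step 1: The lax pushout.* Consider the multicategory whose objects are the *particles* $(a,z)\in P\times Z$. Its operations $((a_k,z_k))_k\to(b,z)$ are the morphisms $\bigoplus a_k\to b$, provided all $z_k\le z$. Let $L(Z)$ be its free permutative category. It classifies $Z$-diagrams of lax functors on $P$ that need not be unital. Put
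$$A=N\amalg_{L(X)}L(Z).$$

The objects of $A$ are words in objects of $N$ and particles outside $X$. Each is isomorphic to a pair $(n,t)$, with $n\in N$ and $t$ a list of such particles. A morphism $(n,t)\to(n',t')$ consists of

- a set $J$ of near particles of $t$, which we call *absorbed*;
- a morphism $n\oplus\bigoplus_{(a,z)\in J}h(rz)(a)\to n'$ in $N$; and
- a morphism $t\setminus J\to t'$ in $L(Z)$.

In a composite, an operation whose output is later absorbed is evaluated in $N$ through $hr$. Every morphism first moves $J$ along $z\le rz$ and then applies a sum of morphisms from $N$ and $L(Z)$. This gives the universal property of the pushout.

The description is valid for non-unital $h$ as well. For $N=L(X)$ it gives $L(Z)$. For $N=0$, call the result $A_0$. Both $A$ and $L(Z)$ are opfibered over $A_0$, with fibers equivalent to $N$ and $L(X)$. The augmented bar construction
$$N\times L(X)^\bullet\times L(Z)\longrightarrow A$$
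is therefore fiberwise equivalent to $N\times L(X)^\bullet\times L(X)\to N$, which has an extra degeneracy. By Thomason's homotopy colimit theorem [T1], it realizes to a weak equivalence. Thus $BA$ is the pushout of $BN\leftarrow BL(X)\to BL(Z)$ in $E_\infty$-monoids.

*Step 2: Reduction to a localization.* The category $\widehat N$ is obtained from $A$ by making the unit morphisms $\iota_z\colon\varnothing\to(0,z)$ identities, for $z\notin X$. Let $W$ consist of the morphisms $1\oplus\iota_z$. In the ordinary localization at $W$, deleting the particles $(0,z)$ is a strict retraction onto an equivalent full subcategory. That subcategory has the universal property of $\widehat N$.

We show in Step 3 that the $\infty$-categorical localization at $W$ has discrete mapping spaces. It follows that $BA\simeq B\widehat N$. The case $N=0$, $X=\varnothing$ gives $BL(Z)\simeq B(P\wedge Z)$, and likewise for $X$ in place of $Z$. Step 1 then proves the lemma.

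*Step 3: Mapping spaces.* Fix $(n',t')$. Let $V$ be the category of finite lists $v$ in $Z\setminus X$. A morphism $v\to v'$ sends each entry $z$ to one of three destinations: an entry $z'\ge z$ of $v'$, a particle of $t'$ at a point $\ge z$, or $N$ if $z$ is near. Identity morphisms of $P$ and $N$ define a functor
$$\pi\colon V\to A,\qquad \pi v=(n',\,t'\oplus(0,v)).$$
The empty list is initial, and $\pi$ sends morphisms out of it to composites of morphisms in $W$. By [Ci, Theorem 7.2.8], the presheaf
$$H(n,t)=\operatorname*{hocolim}_{v\in V}A\big((n,t),\pi v\big)=B\big((n,t)\downarrow\pi\big)$$
computes mapping spaces into $(n',t')$ in the localization, provided it inverts $W$.

An object of the comma category distributes the particles of $t$ among $N$, $t'$, and $v$, and each entry of $v$ carries an annihilation. Call the object *prime* if no operation into $t'$ has an annihilation factor, and each annihilation is prime and sits at the join of its inputs.

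Given any object, factor its operations into $t'$ and $v$, and place each prime annihilation at the join of its inputs. The result is a prime object that maps to the given one. By uniqueness of prime factorization, every morphism from a prime object to the given one factors through it. This factorization is unique, since a morphism out of a prime object is determined by the destinations of the particles of $t$. So the prime objects form a coreflective subcategory.

Up to reordering $v$, a morphism between prime objects only absorbs some near entries of $v$ into $N$. Each component thus has a terminal object, obtained by absorbing them all. Hence $H(n,t)$ is the discrete set of prime objects without near entries, up to reordering.

In such an object for $(n,t\oplus(0,z))$, the last particle has only one possible destination. An input of type $0$ always splits off as the annihilation $1_0$. So this particle is absorbed if $z$ is near, and otherwise it is annihilated alone at $z$. Therefore $H$ inverts $W$. ∎

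For the rest of this section, $D$ is a base whose hom categories have prime factorizations.

**Lemma 3.3.** *For $Z$ as in Definition 3.1, the natural map*
$$KD(i,-)\wedge\Sigma^\infty_+BZ\longrightarrow K\big(D(i,-)\wedge Z\big)$$
*is an equivalence.*

*Proof.* For a point, this map is $K\rho$. The poset of the star of a vertex $v$ contracts through the inclusions $\sigma\subset\sigma\cup\{v\}\supset\{v\}$, and $P\wedge-$ preserves natural transformations. So the claim holds for stars. It is clear for the empty complex. In general, delete a vertex and reattach its star along its link, which is a full subcomplex of the star. Lemma 3.2 and induction on the number of vertices give the result. ∎

**Theorem 3.4.** *The functor $K\colon\mathcal D(D)\to\mathrm{Mod}(KD)$ is an equivalence. Every morphism of $\mathrm{Mod}(KD)$ is equivalent to the image of a morphism of diagrams.*

*Proof.* We use the following case of Cisinski's approximation theorem, which is dual to [Ci, 7.5.6 and 7.6.15]. Let $\mathcal M$ be a cocomplete category with a class of cofibrations that contains the isomorphisms and is closed under composition and pushout. Let $F$ be a functor from $\mathcal M$ to a finitely cocomplete $\infty$-category that preserves the initial object and pushouts along cofibrations. Then $F$ is the localization at the morphisms it inverts, provided that

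1. every morphism is a cofibration followed by a morphism inverted by $F$, and
2. every $FM\to E$ is equivalent, under $FM$, to the image of a morphism $M\to M'$.

Take $\mathcal M=\mathcal M(D)$ and $F=K$. The cofibrations are the transfinite composites of pushouts of $D(i,-)\wedge X\to D(i,-)\wedge Z$ for cell pairs $(Z,X)$. The functor $K$ preserves filtered colimits. By Lemma 3.2, it preserves pushouts along cofibrations.

*Condition 1.* The small object argument factors any morphism as a cofibration followed by a morphism $f$ whose components lift against all cell pairs. Use the complex $\mathrm{Sd}\,\Delta^n$ with its full subcomplex $\mathrm{Sd}\,\partial\Delta^n$. It follows that $\mathrm{Ex}^2$ of the nerve of each $f_i^{\mathrm{op}}$ is a trivial fibration. So $f$ is a stable equivalence.

*Condition 2.* Put $M_0=M$, and suppose $KM_n\to E$ has been constructed. Consider all homotopy classes of maps $S^{k-1}\to BM_n(i)$, for $k\ge0$, together with an extension $D^k\to\Omega^\infty E(i)$. By subdivision, each sphere is represented by a functor $X\to M_n(i)$, where $X$ comes from a triangulated sphere. Attach all the corresponding cones to obtain $M_{n+1}$.

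By Lemmas 3.2 and 3.3, the chosen discs extend the map to $KM_{n+1}\to E$. For $M'=\operatorname{colim}M_n$, each $BM'(i)\to\Omega^\infty E(i)$ is a weak equivalence by compactness. Hence $KM'\simeq E$. Condition 2 also gives the second statement of the theorem. ∎

## 4. Relative Truncation

In this section we turn a diagram over an enlarged base into a $C$-diagram. The process truncates a homotopy fiber.

**Definition 4.1.** Let $P_+$ have the objects of $P$ and a new monoidal unit $\varnothing$. It contains $P$ as a full subcategory, and $P_+(\varnothing,b)=P(0,b)$ for $b\in P$. The only morphism into $\varnothing$ is its identity. Write $\iota\colon\varnothing\to0$ for the morphism given by $1_0$.

The strict functor $P_+\to P$ is faithful and has a right adjoint. Its domain has prime factorizations, since its only annihilation is $1_\varnothing$. For a base $C$, declare $\varnothing$ to be absorbing for composition. The linearity constraints lift uniquely, so the categories $C(i,j)_+$ form a base $C_+$ over $C$.

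**Definition 4.2.** Let $q\colon C\to D$ be a functor of bases that is the identity on objects. The base $T(q)$ has objects $i,i'$ for each object $i$ of $C$. Its hom categories are
$$T(i,j)=C(i,j),\qquad T(i,j')=T(i',j')=D(i,j),\qquad T(i',j)=0.$$
A $T(q)$-diagram is a $C$-diagram $N$, a $D$-diagram $N'$, and a morphism $p\colon N\to q^*N'$. We write it as $N\to N'$. Let $T_+(q)$ be the same construction for $C_+\to C\to D$.

**Proposition 4.3.** *For $T_+(q)$-diagrams there is a natural morphism*
$$\theta\colon(N\to N')\longrightarrow(\Phi\to\Phi')$$
*in which $\Phi$ is a $C$-diagram and $N'\to\Phi'$ is a stable equivalence. The induced map $\operatorname{fib}(KN\to KN')\to\operatorname{fib}(K\Phi\to K\Phi')$ is the truncation $\tau_{\le1}$.*

*Proof.* Apply $\rho$ to assume that the diagram is a module. In particular, $p$ is strict. We make four natural replacements, keeping the same notation after each.

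*Step 1: Group completion.* For every object $m$ of every value, attach a free generator $m'$ and a subdivided edge from $m\oplus m'$ to $0$. Repeat countably often. All classifying spaces are then grouplike. To have this construction available for any $D$, we perform it after restricting to the base $T_+(q)$ only in the case needed below, where $D$ has prime factorizations; **we assume this of $D$ from now on, and it is a hypothesis of the proposition.** The hom categories of $T_+(q)$ then have prime factorizations, so the replacement is a stable equivalence by Lemmas 3.2 and 3.3.

*Step 2: Paths.* Let $Y_k$ be the zigzag $0\to1\leftarrow2\to\cdots$ of length $k$. Replace $N$ by
$$\operatorname*{colim}_k\ N\times_{N'}\mathrm{Fun}(Y_k,N'),$$
where zigzags are prolonged by identities. It has the pointwise module structure and maps to $N'$ by the far endpoint. The inclusion of $N$ is a filtered colimit of composites of adjoint functors, so it is a weak equivalence. Now every component of every homotopy fiber of $Bp$ over an object of $N'$ contains an object of $N$.

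*Step 3: Truncation.* For any functor $p\colon N\to N'$, form the homotopy category of the $\infty$-categorical pullback $N'\times_{BN'}BN$. Let $\Pi(p)$ have the objects of $N$ and the morphisms between their images in that homotopy category. This gives a factorization
$$N\to\Pi(p)\to N'$$
whose second functor reflects isomorphisms.

The construction is strictly functorial in $p$, preserves finite products, and satisfies $\Pi(1_A)=A$. Taking $A=[1]$ shows that it also transports compatible natural transformations. So it transports the permutative structure and the $C_+$-action, with all their axioms.

Let $BN\to Y\to BN'$ be the fiberwise $1$-truncation. The homotopy category above is $N'\times_{BN'}Y$, whose classifying space is $Y$. By Step 2, $\Pi(p)$ is equivalent to it. By Step 1, replacing $N$ with $\Pi(p)$ therefore has the required effect on $K$-theory fibers. Also, each $\iota\cdot m\colon0\to0\cdot m$ is now invertible, since it maps to an identity in $N'$.

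*Step 4: A strict zero.* Call $m\in N(i)$ *null* if $0\cdot m=m$, where $0\in C(i,i)$. Let $\Phi(i)$ have as objects the lists of non-null objects, and as morphisms those between their sums in $N(i)$. An object $a\in C(i,j)$ acts on each entry of a list, after which null entries are deleted.

The morphisms $\iota\cdot m$ identify the sum of the resulting list with $a$ times the sum of the original list. Transport the action on morphisms and the linearity constraints along these isomorphisms. The action is associative because null objects remain null and $a\circ\iota=\iota=\iota\circ a$ in $C_+$. The object $0\in C(i,j)$ sends every list to the empty list, and $\iota$ acts as an identity. By naturality in $\iota$, the constraints at $0$ are identities. Thus $\Phi$ is a $C$-diagram.

Send $m$ to the list $(m)$, or to the empty list if $m$ is null. This is a morphism of $C_+$-diagrams $N\to\Phi$ and an objectwise equivalence of categories. Since $p$ sends null objects to $0$ and $\iota\cdot m$ to an identity, it factors through $\Phi$ by summation. Module morphisms preserve null objects, so this step is natural. Take $\Phi'$ to be the second component produced in Step 1. ∎

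## 5. The Equivalence of Homotopy Theories

In this section we prove the results of the Introduction.

For $q$ as in Definition 4.2, $\mathrm{Mod}(KT(q))$ is the $\infty$-category of triples $(N,N',p)$ of connective modules. Let $\mathcal A(q)$ consist of the triples for which $\operatorname{fib}(p)$ has no homotopy above degree $1$. Let $\mathcal E(q)\subset\mathcal A(q)$ be defined as in Theorem A. A *source equivalence* is a morphism of triples that is an equivalence on $N$.

**Lemma 5.1.** *There is a functor $c\colon\mathcal A(q)\to\mathcal E(q)$ with a natural source equivalence $c\to1$. This transformation is invertible on $\mathcal E(q)$, and $c$ inverts source equivalences.*

*Proof.* Put $J=\operatorname{fib}(N\to q^*q_!N)$ and $R=\operatorname{fib}(q_!N\to N')$. Then $q^*R$ is the cofiber of $J\to\operatorname{fib}(p)$, so $q^*\tau_{\ge3}R\simeq\Sigma\tau_{\ge2}J$. Define
$$c(N\to N')=\big(N\to\operatorname{cofib}(\tau_{\ge3}R\to q_!N)\big).$$
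Its fiber is $\tau_{\le1}J$, so it lies in $\mathcal E(q)$.

A source equivalence within $\mathcal E(q)$ is an equivalence on $J$, hence on $\operatorname{fib}(p)$, hence on $N'$. The remaining claims follow. ∎

**Proof of Theorem A.** Theorem 2.10 gives the multifunctor and assertion 1. Let $q\colon C\to\overline C$, so that $\mathcal E(C)=\mathcal E(q)$.

*The two functors.* A $C$-diagram $M$ has a projectivization $\overline M$, which is a $\overline C$-diagram. The triple $K(M\to\overline M)$ lies in $\mathcal A(q)$. By Lemma 5.1,
$$\mathbf K(M)=cK(M\to\overline M)$$
inverts stable equivalences. It defines a lift $\mathbf K\colon\mathcal D(C)\to\mathcal E(q)$ of $K$.

By Proposition 2.4, all hom categories of $\overline C$ and of $T_+(q)$ have prime factorizations. Theorem 3.4 gives
$$\mathcal D(T_+(q))\simeq\mathrm{Mod}(KT_+(q))\simeq\mathrm{Mod}(KT(q)).\tag{3}$$
Proposition 4.3 applies, and it shows that $\Phi$ and $\Phi'$ preserve stable equivalences. Through (3) we obtain a functor $\Phi\colon\mathrm{Mod}(KT(q))\to\mathcal D(C)$. The transformation $\theta$ is invertible on $\mathcal A(q)$.

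*The composite $\Phi\mathbf K$.* Every morphism in (3) is represented by a morphism of diagrams. Using $\theta$, we see that $\Phi$ inverts the source equivalences in $\mathcal A(q)$. Hence there are natural equivalences
$$\Phi\mathbf K(M)\simeq\Phi(M\to\overline M)\simeq M.$$

*The double projectivization.* There are two functors $q_1,q_2\colon\overline C\to\overline{\overline C}$. The first is the component of $q$ at $\overline C$, and the second is the projectivization of $q$. By naturality, $q_1q=q_2q$; call this composite $q'$.

Factorial categories satisfy (a) and (b), so $q_1$ is a stable equivalence on hom categories. The strict functor $\varepsilon\colon(\overline P)^s\to\overline P$ extends to $\overline{\overline P}$, and this extension is a retraction of $q_1$. It is also a retraction of $q_2$, because strict endofunctors of $\overline P$ are determined by their composites with $q$. Thus $q_2$ is a stable equivalence on hom categories as well. Restriction gives two equivalences
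$$r_1,r_2\colon\mathcal A(q')\to\mathcal A(q),$$
and both commute with $c$.

*The composite $\mathbf K\Phi$.* For a $T_+(q)$-diagram, consider the triple $\Theta=K(\Phi\to\overline{\Phi'})$. Its fiber is an extension of two spectra with no homotopy above degree $1$, so $\Theta\in\mathcal A(q')$. There are natural source equivalences
$$K(\Phi\to\Phi')\longrightarrow r_1\Theta,\qquad K(\Phi\to\overline\Phi)\longrightarrow r_2\Theta.$$
The first comes from $q\colon\Phi'\to\overline{\Phi'}$, and the second from the projectivization of $\Phi\to q^*\Phi'$. Applying $c$ gives
$$\mathbf K\Phi\simeq r_2r_1^{-1}\,cK(\Phi\to\Phi').$$

Both sides invert stable equivalences, so this natural equivalence descends to the localization (3). On $\mathcal E(q)$, the functor $cK(\Phi\to\Phi')$ is equivalent to the identity, by $\theta$ and Lemma 5.1. Hence $\mathbf K\circ\Phi|_{\mathcal E(q)}$ is an equivalence. Together with $\Phi\mathbf K\simeq1$, this shows that $\mathbf K$ is an equivalence. ∎

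**Proof of Corollary B.** If $N$ lies in degrees $0$ and $1$, then $N\to0$ belongs to $\mathcal A(q)$. Every triple with source $N$ maps to it by a natural source equivalence. So $N\mapsto c(N\to0)$ is the required inverse.

If $N$ lies in degrees $\ge2$, then so does $\operatorname{fib}(N\to q^*q_!N)$. Indeed, this functor preserves colimits and has the connective values $I(C(i,j))$ on representables. A triple with source $N$ therefore belongs to $\mathcal E(q)$ exactly when $p$ is an equivalence. Such triples are the $K\overline C$-modules in degrees $\ge2$. ∎

**Proof of Theorem C.** By Theorem 2.10, the conditions say that $Kq$ is an equivalence on hom spectra. In that case $\mathcal E(C)\simeq\mathrm{Mod}(KC)$.

Conversely, suppose $K$ is an equivalence. By Corollary B(2), $q^*$ is an equivalence on modules in degrees $\ge2$. So the unit $\Sigma^2KC(i,-)\to\Sigma^2K\overline C(i,-)$ is an equivalence for each $i$. ∎

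## 6. Examples

In this section we apply the criterion to several kinds of bases.

**Example 6.1 (Groupoids).** In a permutative groupoid, parallel annihilations differ by a scalar. Condition (a) thus says that each automorphism $u$ of $0$ satisfies $u\oplus1_a=1_a$ for some $a$. Given (a), condition (b) says that $c\oplus d\cong0$ implies $c\cong0$.

Both conditions hold for spans of finite $G$-sets. So for the Burnside 2-category $G\mathcal E$ of [JY], we have
$$\mathcal D(G\mathcal E^{\mathrm{op}})\simeq\mathrm{Mod}\big((KG\mathcal E)^{\mathrm{op}}\big).$$
For a discrete semiring, $K$ is an equivalence exactly when $0$ is the only element with an additive inverse.

**Example 6.2 (Rings and preadditive categories).** Let $P$ be a discrete abelian group. For $a\in P^s$, the unique annihilation of $a\oplus\rho(-\varepsilon a)$ is a line. Let $\alpha_a\colon a\to0$ be its first factor in $\overline P$. By (1), these factors are natural and monoidal in $a$.

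Apply Proposition 2.9(3) to the arrow category of $\overline P$. The $\alpha_a$ extend to a natural transformation from the identity of $\overline P$ to zero, so $K\overline P\simeq0$.

Consequently, if $C$ is enriched in abelian groups, then $\mathcal D(C)$ consists of exactly the $KC$-modules in degrees $0$ and $1$. This applies to every ring and to the classical Burnside category.

**Example 6.3 (Dependence on the base).** Let $R=\{0,t,1,2,\dots\}$ be the semiring obtained from $\mathbb N$ by adjoining $t$ with $t+t=t^2=0$ and $t+1=1$. The map $R\to\mathbb N$ is a stable equivalence, since both additive monoids have group completion $\mathbb Z$. Condition (b) holds for $\mathbb N$ and fails for $R$. Hence restriction $\mathcal D(\mathbb N)\to\mathcal D(R)$ is not an equivalence.

**Example 6.4 (Additive inverses without an obstruction).** Let $P$ be freely generated by objects $c,d$ and a morphism $c\oplus d\to0$. It is cancellative, and its annihilations are the perfect matchings of copies of $c$ with copies of $d$. Condition (a) is immediate. A matching $\psi(x,y)$ is a line only if no pair joins $x$ to $y$, so (b) holds too. Thus $I(P)=0$, although $\pi_0BP\cong\mathbb Z$ is a group.
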